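\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\TE}{\mathcal{TE}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short proof of well-posedness for compressible\\ Euler equations in a physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polytropic gas in a physical vacuum obeys a hyperbolic system that degenerates on a moving boundary. Jang and Masmoudi proved that the three-dimensional problem is locally well-posed in weighted Sobolev spaces. We give a short, self-contained proof, for all adiabatic exponents and all smooth bounded domains, which also requires fewer derivatives when the exponent is at most $2$. We add the defect in the Cauchy invariants to the equations, obtain a symmetric system, and solve it by one Galerkin approximation. An exact conservation law then shows that the added term vanishes. We also show by an example that one numerical constant in the original statement needs a correction.
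\end{abstract}

\section{Introduction}

The density $\rho$ and the velocity $u$ of an isentropic polytropic gas satisfy
\begin{equation}\label{euler}
\partial_t\rho+\dv(\rho u)=0,\qquad \rho(\partial_tu+u\cdot\nabla u)+\nabla p=0,\qquad p=\kappa\rho^\gamma,
\end{equation}
with $\kappa>0$ and $\gamma>1$. Suppose that the gas fills a bounded region whose boundary moves with the flow. One speaks of a \emph{physical vacuum} when the square of the sound speed, $c^2=p'(\rho)$, is comparable to the distance to that boundary. The pressure then gives the boundary a finite, nonzero normal acceleration. This is the behavior of gaseous stars and of self-similar flows with damping \cite{Liu,LY}. Since $c$ is not Lipschitz, the symmetrization of \cite{MUK}, which covers smoother contact with vacuum, does not apply.

The aim of this article is a short proof of the local well-posedness theorem of Jang and Masmoudi \cite{JM}, in their function spaces.

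\subsection{Existence theories near a physical vacuum}

The one-dimensional problem was solved in \cite{JM1d,CS1d}. In three dimensions, Coutand, Lindblad and Shkoller \cite{CLS} found a priori estimates, and Coutand and Shkoller \cite{CS} constructed solutions through a degenerate parabolic regularization. The independent proof in \cite{JM}, which is the work closest to ours, combines weighted estimates of spatial derivatives with separate estimates of the curl. Solutions are built there by a linear iteration for a second-order degenerate elliptic operator applied to the flow map, together with a relaxed curl of that quantity. Each step is solved by duality, and the flow map is recovered by elliptic estimates.

Ifrim and Tataru \cite{IT} later developed an Eulerian theory in a different scale of spaces. They construct solutions by alternating a regularization with a step of Euler's method. Their theory, extended to non-isentropic gases in \cite{LL}, includes rough solutions and continuous dependence on the data, which we do not address. For a relativistic viscous model, Nash--Moser iteration has recently been used \cite{Zhong}.

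\subsection{The method and its sources}

A construction in Lagrangian coordinates meets two obstacles. First, the internal energy is not a convex function of the deformation gradient, so that the curl enters the estimates with the wrong sign. It is controlled by the vorticity equation, which an approximation tends to destroy. Second, the approximation must respect weights that change with the number of normal derivatives.

We remove the first obstacle before approximating. The time derivative of the stress is modified by a term that vanishes when the Cauchy invariants keep their initial values. The resulting \emph{reduced system} is symmetric and coercive, and its energy estimate uses no information on the curl. For the second obstacle we use the Galerkin projection that is orthogonal in the top-order weighted inner product, so that the estimate passes directly to the approximations. The proof has no iteration, no duality argument and no evolution estimate for the curl. Its only elliptic ingredient is a qualitative regularity statement about one fixed scalar inner product. General domains need no separate treatment.

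Several ideas are borrowed. The spaces, the energies, and the observation that a normal derivative raises the weight in the equation by one are due to \cite{JM}; Lemma \ref{comm} is a linear form of that observation. For the Cauchy invariants see \cite{FV}. Solving a reduced hyperbolic system and then propagating constraints is a classical strategy \cite{FB}, used for a free boundary fluid in \cite{MSW}. Wave equations for the velocity with a vorticity source appear in \cite{LS}, and Maxwell-type propagation of the error in a curl constraint is used in numerical analysis \cite{DFGR}. Galerkin approximation in a high-order inner product goes back to Temam \cite{Temam} and to Kato and Lai \cite{KL}. Lemma \ref{linear} is a regularization in time of the kind found in \cite{Strauss}. Lemma \ref{reg} is in the spirit of \cite{BG}, and its proof uses Angenent's parameter trick \cite{Ang}. Our contribution is the particular reduction, with its conservation law, and the proof that it makes possible. Apart from Hardy's inequalities and textbook analysis, everything we use is proved below.

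\section{Lagrangian Formulation and Main Result}

\subsection{The system in Lagrangian coordinates}

Let the initial domain $\Omega$ be a smooth bounded domain in $\R^3$ or the slab $\mathbb T^2\times(0,1)$. Fix $d\in C^\infty(\Ob)$, positive in $\Omega$ and equal to the distance to $\partial\Omega$ near $\partial\Omega$. In terms of the initial density $\rho_0$, put
\[
\alpha=\frac1{\gamma-1},\qquad w=\kappa\rho_0^{\gamma-1}.
\]
The physical vacuum condition is that, for some constant $c_0$,
\begin{equation}\label{wd}
c_0^{-1}d\le w\le c_0\,d\quad\text{in }\Omega .
\end{equation}
Let $\eta(t,x)$ be the flow map and $v=\eta_t$. We write $(Du)_{ik}=\partial_ku^i$ and
\[
F=D\eta,\qquad A=F^{-1},\qquad J=\det F,\qquad \Pi(F)=-J^{-1/\alpha}A^T .
\]
For a matrix field $S$ let $(\dv S)_i=\sum_k\partial_kS_{ik}$ and
\[
\Div_aS=w^{-a}\dv(w^{1+a}S)=w\dv S+(1+a)S\nabla w,\qquad \Div=\Div_\alpha .
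\]
The density along the flow is $\rho_0/J$, and \eqref{euler} becomes
\begin{equation}\label{lag}
\eta_t=v,\qquad v_t=\Div\Pi(F),\qquad (\eta,v)|_{t=0}=(x,u_0).
\end{equation}
This is the system of \cite{JM}. Solutions are understood to have $J>0$ on $\Ob$. By the Piola identity $\dv(JA^T)=0$,
\begin{equation}\label{grad}
\Div\Pi(F)=-(1+\alpha)A^T\nabla(wJ^{-1/\alpha}).
\end{equation}

\subsection{Notation}

Fix finitely many smooth vector fields $\partial_\beta$ tangent to $\partial\Omega$, and a smooth field $\partial_\zeta$ equal to $\pm\nabla d\cdot\nabla$ near $\partial\Omega$, which together span $\R^3$ at every point of $\Ob$. A product of the tangent fields, in a fixed order, is denoted by $\partial_\beta^m$. Let $L^2_a=L^2(\Omega,d^a\,dx)$, with norm $\|\cdot\|_a$. For $a\ge0$ define $X^{a,k}$ and $Y^{a,k}$ by the finiteness of
\[
\|f\|_{a,k}^2=\sum_{|m|+n\le k}\|\partial_\beta^m\partial_\zeta^nf\|_{a+n}^2
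\qquad\text{and}\qquad
\sum_{|m|+n\le k}\|D\partial_\beta^m\partial_\zeta^nf\|_{a+n+1}^2,
\]
respectively. Vectors and matrices are treated componentwise. We abbreviate
\[
X=X^{\alpha,N},\qquad Z=X^{\alpha+1,N},\qquad
\mathcal P=\{\partial_\beta^m\partial_\zeta^n:\ |m|+n\le N\}.
\]
Whenever $P\in\mathcal P$ appears, $n$ is its number of factors $\partial_\zeta$ and $a=\alpha+n$. The integer part of $\alpha$ is $[\alpha]$. Finally $D_\eta u=(Du)A$ is the Eulerian gradient and $\curl_\eta u$ is the corresponding curl.

\subsection{Energy and main result}

For a weight $\varrho$ comparable to $d$, set
\[
\mathcal E_\varrho=\frac12\sum_{P\in\mathcal P}\int_\Omega\varrho^{a}|Pv|^2+\varrho^{a+1}|D_\eta P\eta|^2\,dx,\qquad
\mathcal B_\varrho=\frac12\sum_{P\in\mathcal P}\int_\Omega\varrho^{a+1}|\curl_\eta Pv|^2\,dx .
\]
The total energy is $\TE=\mathcal E_d+\mathcal B_d$. Nothing below changes if the weight in $\TE$ is replaced by a comparable one, such as the distance function itself. All constants may depend on $\Omega$, the vector fields, $\alpha$, $N$ and $c_0$.

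\begin{theorem}\label{main}
Let $\alpha>0$ and $N\ge[\alpha]+9$. Assume \eqref{wd}, $Dw\in X^{\alpha,N}$ and $\TE(0)<\infty$. There are $T>0$ and $C$, depending only on upper bounds for $\TE(0)$ and $\|Dw\|_{\alpha,N}$, such that \eqref{lag} has a unique solution
\[
(v,\eta)\in C([0,T];X^{\alpha,N}\times Y^{\alpha,N}).
\]
It has the following properties.
\begin{enumerate}
\item[(i)] On $[0,T]$, $\|A-I\|_\infty\le1/8$ and $2/3\le J\le2$.
\item[(ii)] On $[0,T]$, $\TE(t)\le C\,\TE(0)$ and $\mathcal E_w(t)\le2\,\mathcal E_w(0)$.
\item[(iii)] $\TE$ is continuous. In particular $\TE(t)\le2\,\TE(0)$ on some interval $[0,T']$ with $0<T'\le T$.
\end{enumerate}
\end{theorem}

Theorem 2.2 of \cite{JM} (we refer to the arXiv version of May 2010) assumes $N\ge2[\alpha]+9$. Theorem \ref{main} contains all its conclusions, except that the bound in (iii) is asserted there on the whole of $[0,T]$. That assertion cannot be kept.

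\begin{proposition}\label{two}
The time $T'$ in (iii) cannot be chosen to depend only on $\TE(0)$ and $\|Dw\|_{\alpha,N}$.
\end{proposition}

Section \ref{spaces} collects facts about the weighted spaces. The reduced system is introduced in Section \ref{reduction}, estimated in Section \ref{apriori} and solved in Section \ref{existence}. Proposition \ref{two} is proved in Section \ref{discussion}. From now on the hypotheses of Theorem \ref{main} are in force, and constants may also depend on the two upper bounds.

\section{Weighted Spaces}\label{spaces}

We use Hardy's inequalities \cite{KMP}: for $b>-1$ and $C_b=4/(b+1)^2$,
\begin{equation}\label{hardy}
\int_0^\infty\! s^b\Big|\int_s^\infty\! f\Big|^2ds\le C_b\int_0^\infty\! s^{b+2}|f|^2ds,\quad
\int_0^\infty\! s^{-b-2}\Big|\int_0^s\! f\Big|^2ds\le C_b\int_0^\infty\! s^{-b}|f|^2ds .
\end{equation}
The first one, applied along the normals after a cutoff, gives
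\begin{equation}\label{hardy2}
\|f\|_b\lesssim\|f\|_{b+2}+\|\partial_\zeta f\|_{b+2},\qquad b>-1 .
\end{equation}

\subsection{Imbeddings and products}

An operator has \emph{type} $(k,n)$ if it is a finite sum of terms $cW_1\cdots W_l$ with $l\le k$, where $c\in C^\infty(\Ob)$ and the $W_i$ are smooth vector fields, at most $n$ of which are not tangent to $\partial\Omega$. Types add under composition. The bracket of two tangent fields is tangent, which gives the following rule:
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{interchanging two adjacent factors in a term of type $(k,n)$ changes it by an operator of type $(k-1,n)$.}
\end{equation}

\begin{lemma}\label{calc}
Let $b,\mu,\nu\ge0$.
\begin{enumerate}
\item[(a)] An operator of type $(k,n)$ is bounded from $X^{b,k+l}$ to $X^{b+n,l}$.
\item[(b)] $X^{b+1,k+1}\hookrightarrow X^{b,k}$.
\item[(c)] $C^\infty(\Ob)$ is dense in $X^{b,k}$.
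\item[(d)] $\|d^{\mu/2}f\|_{L^\infty}\lesssim\|f\|_{b+\mu,[b]+4}$.
\item[(e)] $\|fg\|_{b+\mu+\nu}\lesssim\|f\|_{b+\mu,k}\|g\|_{b+\nu,l}$ whenever $k+l\ge[b]+7$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By composition we may take $l=0$. We induct on $k$, for all $n$ at once. Every smooth field is a combination of the $\partial_\beta$ and $\partial_\zeta$ with smooth coefficients, and every tangent field is such a combination of the $\partial_\beta$ and $d\,\partial_\zeta$. By \eqref{rule} it therefore suffices to treat $(d\,\partial_\zeta)^i\partial_\beta^m\partial_\zeta^j$ with $j\le n$. For $i=0$ the bound is the definition of the norm. For $i\ge1$ this operator is $d$ times $(d\,\partial_\zeta)^{i-1}\partial_\beta^m\partial_\zeta^{j+1}$ plus $d$ times an operator of type $(k-1,n+1)$. As $\|d\,g\|_{b+n}\lesssim\|g\|_{b+n+1}$, an induction on $i$ finishes the proof. The bound involves only finitely many derivatives of the fields and coefficients.

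(b) Apply \eqref{hardy2} to $\partial_\beta^m\partial_\zeta^nf$ and use (a).

(c), (d) Both are standard away from the boundary. So let $f$ be supported in a boundary chart with coordinates $(y_1,y_2,s)$, where $s=d$. By the proof of (a), $\|f\|_{b,k}^2$ is comparable to $\sum_{|m|+j\le k}\int s^{b+j}|\partial_y^m\partial_s^jf|^2$. The translates $f(y,s+\varepsilon)$ converge to $f$ in this norm as $\varepsilon\downarrow0$, and mollifying them gives (c). For smooth $f$ and $j=[b]+1$, Taylor's formula in $s$ and integration in $y_1,y_2$ give
\[
s^{\mu/2}|f(y,s)|\le\iint r^{j+\mu/2}\,|\partial_{y_1}\partial_{y_2}\partial_s^{j+1}f(y',r)|\,dy'dr
\lesssim\|\partial_{y_1}\partial_{y_2}\partial_s^{j+1}f\|_{b+\mu+j+1}.
\]
The last step is the Cauchy--Schwarz inequality, with $j-b-1>-1$. This proves (d).

(e) By symmetry let $k\ge l$, so that $k\ge4$. Put $j=\min(l,[b])$. Then $k\ge[b-j]+4$, and (d), (b) give
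\[
\|fg\|_{b+\mu+\nu}\le\|d^{(\mu+j)/2}f\|_{L^\infty}\|g\|_{b+\nu-j}\lesssim\|f\|_{b+\mu,k}\|g\|_{b+\nu,l}.\qedhere
\]
\end{proof}

By (a) and (b), $D$ maps $X^{b,k+2}$ to $X^{b,k}$. Since $N\ge[\alpha]+9$, (c) and (d) give
\begin{equation}\label{C2}
X\hookrightarrow Z\hookrightarrow C^2(\Ob).
\end{equation}
Thus $w\in C^3(\Ob)$, and by \eqref{wd} both $w/d$ and $d/w$ belong to $C^1(\Ob)$. Also $[P,D]$ has type $(N,n+1)$ for $P\in\mathcal P$, so
\begin{equation}\label{PD}
\|[P,D]f\|_{a+1}\lesssim\|f\|_X,\qquad \|Df\|_{\alpha+1,N-1}\lesssim\|f\|_X .
\end{equation}
In particular $u_0\in X$ and $\omega_0:=Du_0-Du_0^T\in Z$, with norms $\lesssim\TE(0)^{1/2}$.

We shall often use Leibniz's rule $P(fg)=\sum P_1f\,P_2g$. The sum runs over the ways of dividing the factors of $P$ into two groups, and $(k_i,n_i)$ denotes the length of $P_i$ and its number of factors $\partial_\zeta$. Thus $k_1+k_2\le N$ and $n_1+n_2=n$.

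\begin{lemma}\label{prod}
The space $Z$ is an algebra, and for $P\in\mathcal P$
\begin{equation}\label{KP}
\|P(fg)-fPg\|_{a+1}\lesssim\|f\|_Z\|g\|_{\alpha+1,N-1}.
\end{equation}
If $\Phi$ is smooth near a closed ball, then $F\mapsto\Phi(F)\in Z$ is bounded and Lipschitz on bounded sets of functions $F\in Z$ with values in that ball.
\end{lemma}

\begin{proof}
If $k_1\ge1$, then $P_1f\in X^{\alpha+1+n_1,N-k_1}$ and $P_2g\in X^{\alpha+1+n_2,N-1-k_2}$. The two orders add up to at least $N-1\ge[\alpha+1]+7$, so Lemma \ref{calc}(e) gives \eqref{KP}. With \eqref{C2}, this shows that $Z$ is an algebra. The same count gives
\[
\|fg\|_{\alpha+1+\nu,l}\lesssim\|f\|_{\alpha+1,l}\|g\|_{\alpha+1+\nu,N-1}\qquad(l\le N-1,\ \nu=0,1).
\]
Applied to $\Phi'(F)\partial_\beta F$ and $\Phi'(F)\partial_\zeta F$, it yields
\[
\|\Phi(F)\|_{\alpha+1,l+1}\lesssim\|\Phi(F)\|_{L^\infty}+\|\Phi'(F)\|_{\alpha+1,l}\|F\|_Z .
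\]
Boundedness follows by induction on $l$. For the Lipschitz bound write $\Phi(F)-\Phi(G)=\int_0^1\Phi'(G+\tau(F-G))(F-G)\,d\tau$.
\end{proof}

\subsection{Integration by parts}

\begin{lemma}\label{green}
Let $b>0$. If $u,\Div_b\sigma\in L^2_b$ and $Du,\sigma\in L^2_{b+1}$, then
\[
\int_\Omega w^b\,u\cdot\Div_b\sigma\,dx=-\int_\Omega w^{b+1}\sigma:Du\,dx .
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The formula holds for $\chi(d/\varepsilon)u$ by the definition of the weak divergence. The term containing the gradient of the cutoff is at most $C\int_{d<2\varepsilon}d^b|\sigma||u|$. It tends to zero, because $u\in L^2_{b-1}$ by \eqref{hardy2}.
\end{proof}

\section{The Reduced System}\label{reduction}

\subsection{Definition}

For matrices $F,H$ put $\Lambda_FH=F^TH-H^TF$. The entries of $\Lambda_FDv$ are the Cauchy invariants, and we denote their defect by
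\[
K=\Lambda_FDv-\omega_0 .
\]
It is antisymmetric and vanishes at $t=0$. Define a linear map $Q(F)$ on matrices by
\[
Q(F)H=\Pi'(F)H+F\Lambda_FH .
\]
Since $\Pi$ is the gradient of the function $F\mapsto\alpha J^{-1/\alpha}$, the map $\Pi'(F)$ is symmetric. So is $Q(F)$, because $F\Lambda_FH:H'=\frac12\Lambda_FH:\Lambda_FH'$. Moreover $\Pi'(I)H=H^T+\alpha^{-1}(\tr H)I$, and hence
\begin{equation}\label{QI}
Q(I)H=H+\alpha^{-1}(\tr H)I .
\end{equation}
Fix $\delta>0$ so small that $Q(F)\ge\frac12$, $|A-I|\le\frac18$ and $\frac23\le J\le2$ whenever $|F-I|\le\delta$.

The \emph{reduced system}, for two vectors $\xi,v$ and a matrix $\Sigma$, is
\begin{subequations}\label{red}
\begin{align}
\xi_t&=v, & \xi(0)&=0,\label{red1}\\
v_t&=\Div\Sigma-(1+\alpha)\nabla w, & v(0)&=u_0,\label{red2}\\
\Sigma_t&=Q(F)Dv-F\omega_0, & \Sigma(0)&=0,\label{red3}
\end{align}
\end{subequations}
where $\eta=x+\xi$ and $F=I+D\xi$. Equation \eqref{red3} says that $\Sigma_t=\partial_t\Pi(F)+FK$, that is,
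\begin{equation}\label{Sigma}
\Sigma=I+\Pi(F)+\int_0^tFK\,d\tau .
\end{equation}

\subsection{Equivalence with the Euler equations}

\begin{proposition}\label{equiv}
Suppose that $v$ and $F$ are bounded in $C^2(\Ob)$ for $t\in[0,T]$, and that $J$ has a positive lower bound. If $(v,\eta)$ solves \eqref{lag}, then $(\eta-x,v,I+\Pi(F))$ solves \eqref{red}. Conversely, if $(\xi,v,\Sigma)$ solves \eqref{red} and $\Sigma$ is bounded in $C^2(\Ob)$, then $(v,\eta)$ solves \eqref{lag} and $\Sigma=I+\Pi(F)$. In both cases $K=0$.
\end{proposition}

\begin{proof}
Let $R=v_t-\Div\Pi(F)$. In either case $v_t$ and $R$ are bounded in $C^1(\Ob)$. If $z=A^T\nabla q$, then differentiating $\partial_j\eta\cdot z=\partial_jq$ shows that $(F^TDz)_{jk}=\partial_j\eta\cdot\partial_kz$ is symmetric. By \eqref{grad} this gives $\Lambda_FD\Div\Pi(F)=0$. Since $F_t=Dv$ and $\Lambda_{Dv}Dv=0$, we obtain
\[
K_t=\Lambda_FDv_t=\Lambda_FDR .
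\]
If \eqref{lag} holds, then $R=0$ and so $K=0$. As $\Div I=(1+\alpha)\nabla w$, the system \eqref{red} follows from \eqref{Sigma}.

If \eqref{red} holds, then \eqref{red2} and \eqref{Sigma} give $R=\int_0^t\Div(FK)\,d\tau$. We have $FK:DR=\frac12K:\Lambda_FDR$, so by Lemma \ref{green}
\begin{equation}\label{cons}
\frac{d}{dt}\int_\Omega\frac12w^\alpha|R|^2+\frac14w^{\alpha+1}|K|^2\,dx
=\int_\Omega w^{\alpha+1}\Big(\frac12K:\Lambda_FDR-FK:DR\Big)dx=0 .
\end{equation}
Both $R$ and $K$ vanish at $t=0$, and therefore for all $t$.
\end{proof}

\section{A Priori Energy Estimates}\label{apriori}

We consider triples $(\xi,v,\Sigma)$ that satisfy, on a time interval starting at $0$,
\begin{equation}\label{boot}
\|v\|_X+\|D\xi\|_Z+\|\Sigma\|_Z\le M,\qquad \|D\xi\|_{L^\infty}\le\delta .
\end{equation}
Put $B=Q(F)^{-1}$. The next proposition says that each derivative of the reduced system is the same linear system with a shifted weight. It does not assume \eqref{red2}, so it will also apply to the approximate solutions.

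\begin{proposition}\label{diff}
Assume \eqref{red1}, \eqref{red3} and \eqref{boot}. For each $P\in\mathcal P$ there are $f_P$ and $g_P$ such that, in the sense of distributions,
\begin{gather}
P\big(\Div\Sigma-(1+\alpha)\nabla w\big)=\Div_aP\Sigma+f_P,\label{d1}\\
\partial_t(BP\Sigma)=DPv+g_P,\qquad DP\xi=BP\Sigma-\int_0^tg_P\,d\tau,\label{d2}
\end{gather}
and $\|f_P\|_a+\|g_P\|_{a+1}+\|B_t\|_{L^\infty}\le C(M)$.
\end{proposition}

Two lemmas complete the linear theory. The first gives \eqref{d1}, and the second is the energy identity for the differentiated system.

\begin{lemma}\label{comm}
For $S\in Z$ and $P\in\mathcal P$ we have $\|P\Div S-\Div_aPS\|_a\lesssim\|S\|_Z$.
\end{lemma}

\begin{lemma}\label{linear}
Let $b>0$. Let $B(t,x)$ be symmetric and uniformly positive, with $B$ and $B_t$ bounded. Suppose that $u,f\in L^\infty(0,T_1;L^2_b)$ and $\sigma,g\in L^\infty(0,T_1;L^2_{b+1})$ satisfy
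\begin{equation}\label{lin}
u_t=\Div_b\sigma+f,\qquad (B\sigma)_t=Du+g
\end{equation}
in the sense of distributions. Then $(u,\sigma)\in C([0,T_1);L^2_b\times L^2_{b+1})$, and the energy $E=\int_\Omega w^b|u|^2+w^{b+1}B\sigma:\sigma\,dx$ is absolutely continuous, with
\begin{equation}\label{ident}
E'=\int_\Omega2w^bf\cdot u+w^{b+1}(2g-B_t\sigma):\sigma\,dx .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{diff}]
Lemma \ref{comm} and $\nabla w\in X$ give \eqref{d1}. By \eqref{C2}, $F_t=Dv$ is bounded, and hence so is $B_t$. Applying $BP$ to \eqref{red3} gives the first equation in \eqref{d2}, with
\[
g_P=B_tP\Sigma+[P,D]v+B\big([P,Q(F)]Dv-P(F\omega_0)\big).
\]
Each term is bounded in $L^2_{a+1}$ by \eqref{PD} and Lemma \ref{prod}. The second equation in \eqref{d2} is the time integral of the first.
\end{proof}

\subsection{The proof of Lemma \ref{comm}}

By density we may take $S$ smooth. We write $\doteq$ for equality up to terms of size $O(\|S\|_Z)$ in $L^2_a$, and use Lemma \ref{calc} throughout.

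Consider first $P(S\nabla w)=\sum P_2S\,P_1\nabla w$. If $k_1\ge1$, then
\[
P_1\nabla w\in X^{\alpha+n_1,N-k_1},\qquad P_2S\in X^{\alpha+1+n_2,N-k_2}\subset X^{\alpha+n_2,N-k_2-1}.
\]
The orders add up to at least $N-1$, so (e) applies and $P(S\nabla w)\doteq(PS)\nabla w$.

Next consider $P(w\dv S)=\sum P_1w\,P_2\dv S$. For $k_1\ge1$ we have
\[
P_2\dv S\in X^{\alpha+n_2+2,\,N-k_2-1}.
\]
There are five cases.

\begin{enumerate}
\item $k_1\ge3$. Using (b) twice, $P_2\dv S\in X^{\alpha+n_2,N-k_2-3}$. Since $Dw\in X$, also $P_1w\in X^{\alpha+n_1,N-k_1+1}$. The orders add up to at least $N-2\ge[\alpha]+7$, so the term is $\doteq0$ by (e).

\item $k_1\in\{1,2\}$ and $n_1=0$. The function $P_1w$ is $C^1$ and vanishes on $\partial\Omega$, so it is $O(d)$. As $P_2\dv S\in L^2_{a+2}$, the term is $\doteq0$.

\item $k_1=2$ and $n_1\ge1$. Here $P_1w$ is bounded and $P_2\dv S\in X^{\alpha+n_2+2,1}\subset L^2_a$, so the term is $\doteq0$.

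\item $k_1=0$. By \eqref{PD}, applied with $\alpha+1$ in place of $\alpha$, $[P,\dv]S\in L^2_{a+2}$. Hence $wP\dv S\doteq w\dv PS$.

\item $P_1=\partial_\zeta$. This gives $n$ equal terms, with $P_2=\partial_\beta^m\partial_\zeta^{n-1}$. Write $\partial_i=W_i+c_i\partial_\zeta$ with $W_i$ tangent and $c_i$ smooth. By \eqref{rule}, $P_2\partial_i-c_iP$ is a sum of operators of types $(N,n-1)$ and $(N-1,n)$. Both map $Z$ to $L^2_a$, by (a) and (b). Moreover $c_i\partial_\zeta w=\partial_iw-W_iw=\partial_iw+O(d)$. Therefore $\partial_\zeta w\,P_2\dv S\doteq(PS)\nabla w$.
\end{enumerate}
Adding up, $P\Div S\doteq w\dv PS+(1+\alpha+n)(PS)\nabla w=\Div_aPS$. \qed

\subsection{The proof of Lemma \ref{linear}}

Fix $T_0<T_1$. For small $h>0$ and $t\in[0,T_0]$, let $u^h(t)=h^{-1}\int_t^{t+h}u$, and define $\sigma^h,f^h,g^h$ likewise. Averaging \eqref{lin} shows that $(u^h,\sigma^h)$ solves \eqref{lin} with the sources $f^h$ and
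\[
\tilde g^h=g^h+B_t\sigma^h-\frac{B(t+h)-B(t)}h\,\sigma(t+h).
\]
The pair $(u^h,\sigma^h)$ is Lipschitz in time with values in $L^2_b\times L^2_{b+1}$. The equations then give $\Div_b\sigma^h\in L^2_b$ and $Du^h\in L^2_{b+1}$. By Lemma \ref{green}, the identity \eqref{ident} holds for this pair, and also for the difference of two such pairs.

As $h\to0$, the difference quotient of $B$ tends to $B_t$ boundedly and almost everywhere. Hence $(u^h,\sigma^h)\to(u,\sigma)$ and $(f^h,\tilde g^h)\to(f,g)$ in $L^2(0,T_0;L^2_b\times L^2_{b+1})$. Integrate the identity for a difference from $t'$ to $t$, and average over $t'\in[0,T_0]$. This shows that $(u^h,\sigma^h)$ is Cauchy in $C([0,T_0];L^2_b\times L^2_{b+1})$. Continuity and \eqref{ident} follow in the limit. \qed

\section{Existence Proof}\label{existence}

\subsection{Galerkin scheme}

Let $(f,g)_X=\sum_{P\in\mathcal P}\int_\Omega d^a\,Pf\,Pg\,dx$ be the inner product of $X$. The following lemma is proved in Section \ref{regproof}. No bound for the gain of regularity is needed.

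\begin{lemma}\label{reg}
Let $\varphi\in C_c^\infty(\Omega)$, and let $\theta\in X$ be defined by $(\theta,g)_X=\int_\Omega\varphi g\,dx$ for all $g\in X$. Then $\theta\in X^{\alpha,N+1}$.
\end{lemma}

Choose linearly independent $\varphi_1,\varphi_2,\ldots\in C_c^\infty(\Omega)$ with dense span in $L^2(\Omega)$, and let $\theta_1,\theta_2,\ldots$ correspond to them. Let $V_j$ be the space of vector fields whose components lie in the span of $\theta_1,\dots,\theta_j$. The matrix $\int\varphi_i\theta_l=(\theta_i,\theta_l)_X$ is positive definite. So for each vector-valued distribution $f$ there is exactly one $\PP_jf\in V_j$ with
\begin{equation}\label{moments}
\int_\Omega\varphi_i\,\PP_jf\,dx=\int_\Omega\varphi_i\,f\,dx,\qquad i\le j .
\end{equation}
On $X$, the map $\PP_j$ is the orthogonal projection onto $V_j$. For $u\in V_j$ and $S\in Z$ we claim that, uniformly in $j$,
\begin{equation}\label{skew}
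\Big|(\PP_j\Div S,u)_X+\sum_{P\in\mathcal P}\int_\Omega d^aw\,PS:DPu\,dx\Big|\lesssim\|S\|_Z\|u\|_X .
\end{equation}
By Lemma \ref{reg}, $DPu\in L^2_{a+1}$. Both terms on the left are therefore continuous in $S\in Z$, and we may take $S$ smooth. Then $\Div S\in X$, and $\PP_j$ can be dropped. By Lemma \ref{comm} we may replace each $P\Div S$ by $\Div_aPS$. Now apply Lemma \ref{green} to $PS$ and $(d/w)^aPu$. The term containing the bounded gradient of $(d/w)^a$ is $O(\|S\|_Z\|u\|_X)$, and \eqref{skew} follows.

The approximate problem consists of \eqref{red1}, \eqref{red3} and
\begin{equation}\label{gal}
v_t=\PP_j\big(\Div\Sigma-(1+\alpha)\nabla w\big),\qquad v(0)=\PP_ju_0 .
\end{equation}
Lemma \ref{reg} gives $DV_j\subset Z$. By Lemma \ref{prod}, the approximate problem is an ordinary differential equation for $(\xi,v,\Sigma)\in V_j\times V_j\times Z$, whose right side is bounded and Lipschitz on the sets \eqref{boot}.

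\begin{proposition}\label{unif}
There are $M$ and $T$, depending only on the bounds for $\TE(0)$ and $\|Dw\|_X$, such that for every $j$ the approximate solution exists and satisfies \eqref{boot} on $[0,2T]$.
\end{proposition}

\begin{proof}
Put $\tilde E=\|v\|_X^2+\sum_P\int_\Omega d^aw\,BP\Sigma:P\Sigma\,dx$. As long as \eqref{boot} holds, \eqref{gal} and \eqref{d2} give
\[
\tilde E'=2\big(\PP_j\Div\Sigma-(1+\alpha)\nabla w,\,v\big)_X+\sum_P\int_\Omega d^aw\,(2DPv+2g_P-B_tP\Sigma):P\Sigma\,dx .
\]
By \eqref{skew} and Proposition \ref{diff}, $\tilde E'\le C(M)$. Also $\tilde E(0)\le\|u_0\|_X^2$, and $\tilde E$ is comparable to $\|v\|_X^2+\|\Sigma\|_Z^2$ with constants independent of $M$. We bound $D\xi$ by the second equation in \eqref{d2}, together with \eqref{PD} and $\|\xi\|_X\le Mt$. For $t\le1$ this gives
\[
\|v\|_X+\|D\xi\|_Z+\|\Sigma\|_Z\le C_1\big(\|u_0\|_X+C(M)\sqrt t\,\big),\qquad\|D\xi\|_{L^\infty}\le C_1Mt,
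\]
where $C_1\ge1$ does not depend on $M$. Fix $M\ge2C_1(\|u_0\|_X+1)$, and then $T\le\frac12$ with $C(M)\sqrt{2T}\le1$ and $4C_1MT\le\delta$. On $[0,2T]$ both bounds in \eqref{boot} are improved by a factor of two, and the proposition follows by continuation.
\end{proof}

\subsection{Convergence of the scheme}

Denote the approximate solutions by $(\xi_j,v_j,\Sigma_j)$. Along a subsequence, $v_j\to v$ weakly-$*$ in $L^\infty(0,2T;X)$. By \eqref{C2}, the matrices $F_j$ are uniformly Lipschitz in $(t,x)$. We may therefore assume that they converge uniformly, and the limit is $F=I+D\xi$ with $\xi=\int_0^tv$. Consequently $Q(F_j)Dv_j\to Q(F)Dv$ weakly in $L^2((0,2T)\times\Omega)$. It follows that $\Sigma_j(t)$ converges weakly, for each $t$, to the function $\Sigma(t)$ defined by \eqref{red3}. The bounds \eqref{boot} pass to the limit. By \eqref{moments} and \eqref{gal},
\[
\int_\Omega\varphi_i\Big(v_j(t)-u_0-\int_0^t\big(\Div\Sigma_j-(1+\alpha)\nabla w\big)\,d\tau\Big)dx=0\qquad(j\ge i).
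\]
Letting $j\to\infty$ gives \eqref{red2}, after a change of $v$ on a null set of times. So $(\xi,v,\Sigma)$ solves \eqref{red}. By \eqref{C2} and Proposition \ref{equiv}, $(v,\eta)$ solves \eqref{lag} and $K=0$. Property (i) holds by the choice of $\delta$.

\subsection{Continuity in time and energy bounds}

By Proposition \ref{diff}, the pair $(Pv,P\Sigma)$ solves \eqref{lin} on $(0,2T)$ with $b=a$. Lemma \ref{linear} shows that $v\in C([0,T];X)$ and $\Sigma\in C([0,T];Z)$. By \eqref{d2}, each $DP\xi$ is continuous in $L^2_{a+1}$. Thus $\eta\in C([0,T];Y^{\alpha,N})$ and $F\in C([0,T];Z)$, and $\mathcal E_d$ is continuous and bounded by a constant.

The curl energy is read off from $K=0$. Applying $P$ to $\Lambda_FDv=\omega_0$ gives
\begin{equation}\label{curl}
\Lambda_FDPv=P\omega_0-\Lambda_F[P,D]v-[P,\Lambda_F]Dv .
\end{equation}
By \eqref{PD} and \eqref{KP}, the right side is bounded and continuous in $L^2_{a+1}$. Since $2|\curl_\eta u|^2=|A^T(\Lambda_FDu)A|^2$, the energy $\mathcal B_d$ is continuous and bounded. As $\TE(0)\ge\frac32\int d^{1+\alpha}$, this proves (iii) and the first bound in (ii).

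For the second bound, \eqref{ident} gives
\begin{equation}\label{sharp}
\int_\Omega w^a|Pv|^2+w^{a+1}BP\Sigma:P\Sigma\,dx\le\int_\Omega w^a|Pu_0|^2\,dx+Ct .
\end{equation}
By \eqref{d2}, $P\Sigma=Q(F)DP\xi+O(t)$ in $L^2_{a+1}$. By \eqref{QI} and $|F-I|\le Ct$, we have $Q(F)\ge1-Ct$. So $BP\Sigma:P\Sigma$ may be replaced by $|DP\xi|^2$ in \eqref{sharp}. Next, $D_\eta P\eta=DP\xi+DPx+O(t)$ in $L^2_{a+1}$, and by Lemma \ref{green}
\[
\int_\Omega w^{a+1}DP\xi:DPx\,dx=-\int_\Omega w^aP\xi\cdot\Div_a(DPx)\,dx=O(t).
\]
Summing over $P$ gives $\mathcal E_w(t)\le\mathcal E_w(0)+Ct$. Since $\mathcal E_w(0)\ge\frac32\int(d/c_0)^{1+\alpha}$, we obtain (ii) after decreasing $T$.

\subsection{Uniqueness}

Let $(\bar v,\bar\eta)$ be another solution in the class of the theorem, on $[0,T]$ or on a shorter interval $[0,T'']$. By \eqref{PD} and \eqref{C2}, Proposition \ref{equiv} applies to it. Hence $u=v-\bar v$ and $\sigma=\Pi(F)-\Pi(\bar F)$ solve \eqref{lin} with $b=\alpha$, $B=Q(F)^{-1}$, $f=0$ and
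\[
g=B_t\sigma+B\big((Q(F)-Q(\bar F))D\bar v-(F-\bar F)\omega_0\big).
\]
Both $F$ and $\bar F$ range in a compact subset of $\{\det>0\}$, so $|\sigma|+|g|\le C|F-\bar F|$. Then \eqref{ident} gives $E(t)\le C\int_0^t\|F-\bar F\|_{\alpha+1}^2\,d\tau$. Integrating the second equation in \eqref{lin} gives $F-\bar F=B\sigma-\int_0^tg\,d\tau$. Therefore
\[
\|(F-\bar F)(t)\|_{\alpha+1}^2\le C\int_0^t\|F-\bar F\|_{\alpha+1}^2\,d\tau .
\]
By Gronwall's inequality $F=\bar F$. Hence $E=0$, $v=\bar v$ and $\eta=\bar\eta$. Only Lemma \ref{reg} is now missing from the proof of Theorem \ref{main}.

\subsection{Proof of Lemma \ref{reg}}\label{regproof}

\emph{Tangential derivatives.} Let $W_1,\dots,W_r$ be smooth tangent fields. For $h\in\R^r$ let $\Phi_h$ be the composition of their flows at the times $h_1,\dots,h_r$. It is a diffeomorphism of $\Ob$. Put $\tau_hf=f\circ\Phi_h$. Conjugation by $\tau_h$ replaces a vector field by its pullback, which depends smoothly on $h$ and is tangent if the original field is. So $P_h=\tau_hP\tau_h^{-1}$ has type $(N,n)$. The function $(d\circ\Phi_h)/d$ is positive and smooth in $(h,x)$. By Lemma \ref{calc}(a), $\tau_h$ is an isomorphism of $X$, and
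\[
\mathfrak b_h(f,g):=(\tau_h^{-1}f,\tau_h^{-1}g)_X=\sum_{P\in\mathcal P}\int_\Omega(d\circ\Phi_h)^a\,P_hf\,P_hg\,\det D\Phi_h\,dx
\]
is a family of bounded forms on $X$ that is smooth in $h$ for the norm topology. It is invertible near $h=0$, where it equals the inner product. For $g\in X$,
\[
\mathfrak b_h(\tau_h\theta,g)=(\theta,\tau_h^{-1}g)_X=\int_\Omega(\varphi\circ\Phi_h)\,g\,\det D\Phi_h\,dx ,
\]
and the right side is a smooth function of $h$ with values in the dual of $X$. Thus $h\mapsto\tau_h\theta\in X$ is smooth near $0$. Differentiating once in each $h_i$ gives $W_r\cdots W_1\theta\in X$.

If $W$ is tangent, then $[W,P]$ has type $(N,n)$ by \eqref{rule}. Moving tangent fields to the right one at a time, we conclude that
\begin{equation}\label{tang}
\Theta P\theta\in L^2_a\qquad\text{for every $P\in\mathcal P$ and every $\Theta$ of type $(r,0)$, $r\ge0$.}
\end{equation}
It remains to prove that $\partial_\zeta^{N+1}\theta\in L^2_{\alpha+N+1}$. Away from $\partial\Omega$ this follows from \eqref{tang}, since compactly supported fields are tangent.

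\emph{The normal derivative.} Work in a collar $\partial\Omega\times(0,s_0)$ on which $\varphi=0$, $d=s$, $\partial_\zeta=\pm\partial_s$ and $dx=\mathcal J\,dy\,ds$, with $\mathcal J$ smooth and positive up to $s=0$. Let $g\in C^\infty(\Ob)$ be supported in $\{s<s_0\}$. In the equation $(\theta,g)_X=0$ we integrate by parts all tangent fields. The adjoint in $L^2_a$ of a tangent field $W$ is $-W-\dv W-a\,(Wd)/d$, which has type $(1,0)$. There are no boundary terms, because $W\chi(d/\varepsilon)$ is bounded uniformly in $\varepsilon$ for the cutoff $\chi$ of Lemma \ref{green}. By \eqref{tang} we obtain
\[
\sum_{n=0}^N\iint G_n\,\partial_s^ng\,dy\,ds=0,\qquad G_n\in L^2(s^{-\alpha-n}),\qquad G_N=s^{\alpha+N}\mathcal J\,\partial_s^N\theta .
\]
Let $\mathcal If=\int_0^sf$ and $\mathcal I^*f=\int_s^{s_0}f$. Take $g=(\mathcal I^*)^N\psi$, with $\psi$ smooth and compactly supported in the open collar. As $\psi$ is arbitrary,
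\[
G_N=-\sum_{n<N}(-\mathcal I)^{N-n}G_n .
\]
The second inequality in \eqref{hardy} gives $\mathcal I^kG_n\in L^2(s^{-\alpha-n-2k})$. Hence $G_N/s$ and $\partial_sG_N$ both belong to $L^2(s^{-\alpha-N+1})$, and
\[
\partial_s(\mathcal J\,\partial_s^N\theta)=s^{-\alpha-N}\big(\partial_sG_N-(\alpha+N)G_N/s\big)\in L^2(s^{\alpha+N+1}).
\]
Since $\partial_s^N\theta\in L^2(s^{\alpha+N})$, this proves the lemma and completes the proof of Theorem \ref{main}. \qed

\section{Discussion}\label{discussion}

We end with the constant in the bound for the total energy. The commutator in \eqref{curl} contains the product of $Dv$ with $DP\xi$. An acoustic wave of high frequency makes $DP\xi$ comparable to $Pu_0$ in a very short time, and a shear flow makes $Dv$ large. The a priori estimate of the curl energy in \cite[Proposition 4.1]{JM} allows for this effect, so only the numerical constant in the statement is affected.

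\begin{proof}[Proof of Proposition \ref{two}]
Take the slab with period $2\pi$, the fields $\partial_1,\partial_2$ and $\partial_\zeta=\partial_3$, and $w=x_3(1-x_3)$. For $\mu\ge1$ and $\lambda\in\mathbb N$ let
\[
u_0=\mu\big(\sin x_2+\lambda^{-N}\cos(\lambda x_1-N\pi/2)\big)e_1 .
\]
Then $\TE(0)=c_1+c(\lambda)\mu^2$, with $c(\lambda)$ between two positive constants. In this proof $c$ and $C$ are positive constants independent of $\mu$ and $\lambda$. Limits refer to $\lambda\to\infty$ with $\mu$ bounded, and all times are at most $1/\lambda$. Note that $M$ and $T$ can be taken independent of $\lambda$.

Let $P=\partial_1^N$ and $U=\{\cos x_2>\frac12,\ \frac14<x_3<\frac34\}$. Then $Pu_0=\mu\cos(\lambda x_1)e_1$ and $\partial_tPv=\Div P\Sigma$. For large $\lambda$, \eqref{sharp} gives $\|P\Sigma\|_{L^2(U)}\le C\mu$. Fix a nonzero $\psi(x_2,x_3)\ge0$ in $C_c^\infty(U)$, and let
\[
m(t)=\int_UPv^1\,\psi\cos(\lambda x_1)\,dx .
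\]
Then $m(0)\ge c\mu$ and $|m'|\le C\lambda\mu$. So $m\ge c\mu/2$ up to the time $t_\lambda=\tau/\lambda$, where $\tau\in(0,1)$ is independent of $\mu$ and $\lambda$. At that time
\[
-\int_U\partial_1P\xi^1\,\psi\sin(\lambda x_1)\,dx=\lambda\int_0^{t_\lambda}m\,dt\ge c\tau\mu/2,
\qquad\text{so that}\qquad\|\partial_1P\xi^1\|_{L^2(U)}\ge c\mu .
\]

The functions $F$ and $v$ are bounded in $H^N(U)$, and their time derivatives are bounded in $H^{N-1}(U)$. Hence, at $t=t_\lambda$, $F\to I$ and $v-\mu\sin x_2\,e_1\to0$ in $H^{N-1}(U)$. In \eqref{curl} we have $P\omega_0=0$ and $[P,D]=0$. The terms of $[P,\Lambda_F]Dv$ with between $1$ and $N-1$ derivatives on $F$ tend to zero in $L^2(U)$, because $\partial_1F\to0$ and $\partial_1Dv$ is bounded in $H^{N-2}(U)$. The remaining term is $\Lambda_{PF}Dv$. Therefore, in $L^2(U)$,
\[
(\Lambda_FDPv)_{12}=-\mu\cos x_2\,\partial_1P\xi^1+o(1).
\]
It follows that $\TE(t_\lambda)\ge\mathcal B_d(t_\lambda)\ge c\mu^4$ for large $\lambda$, whereas $\TE(0)\le C\mu^2$. Now fix a sufficiently large value of $\TE(0)$, and choose $\mu=\mu(\lambda)$ to attain it. Then $\TE(t_\lambda)>2\,\TE(0)$ for all large $\lambda$, although $t_\lambda\to0$ and $w$ is fixed.
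\end{proof}

The same example shows that no constant independent of the size of the data can replace $C$ in Theorem \ref{main}(ii).

\end{document}
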